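\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\is}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Iterated Aluthge transforms of hyponormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B20; Secondary 47A63, 47B37}
\keywords{Aluthge transform, hyponormal operator, subnormal operator, quasinormal operator, Davis-Choi-Jensen inequality}

\begin{abstract}
We settle the hyponormal case of the conjecture of Jung, Ko and Pearcy on the strong convergence of the iterated Aluthge transforms $\Delta^n(T)$. If $T$ is invertible and hyponormal, or more generally log-hyponormal, then $\Delta^n(T)$ converges $*$-strongly to a normal operator. On the other hand, there is a left invertible subnormal operator whose iterates do not converge even weakly. We also prove that for every invertible $T$ the self-commutator of $\Delta^n(T)$ has norm $O(n^{-1/2})$, and that this order is optimal.
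\end{abstract}
\maketitle

\section{Introduction}

Let $T=U|T|$ be the polar decomposition of a bounded operator on a complex Hilbert space $\hh$. The operator
\[
\Delta(T)=|T|^{1/2}U|T|^{1/2}
\]
is called the \textit{Aluthge transform} of $T$. It first appeared in A. Aluthge's work \cite{alu} on \textit{$p$-hyponormal} operators, that is, those satisfying $(T^*T)^p\geq (TT^*)^p$ for a given $p>0$. For $p=1$ these are the \textit{hyponormal} operators, which include all subnormal ones. An invertible operator is \textit{log-hyponormal} if $\log T^*T\geq \log TT^*$; every invertible $p$-hyponormal operator has this property. The fixed points of $\Delta$ are the \textit{quasinormal} operators, for which $U$ and $|T|$ commute.

In 2000 I. B. Jung, E. Ko and C. Pearcy conjectured that the iterates $\Delta^n(T)$ always converge in norm to a quasinormal operator \cite[Conjecture 1.11]{jkp1}. They later replaced norm convergence by strong convergence \cite[Conjecture 5.6]{jkp2}. M. Ch\=o, I. B. Jung and W. Y. Lee \cite{cjl} refuted this by a weighted shift whose iterates do not converge weakly. Such a shift cannot be hyponormal. Moreover, for hyponormal $T$ the moduli $|\Delta^n(T)|$ increase and hence converge strongly. The conjecture thus survived in the class for which the transform was designed:
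\begin{equation}\label{question}
\textit{does $\Delta^n(T)$ converge strongly whenever $T$ is hyponormal?}
\end{equation}

Let us recall what is known. T. Yamazaki \cite{yam} showed that $\|\Delta^n(T)\|$ tends to the spectral radius of $T$. J. Antezana, E. R. Pujals and D. Stojanoff \cite{aps} proved that the iterates of every matrix converge. K. Dykema and H. Schultz \cite{ds} proved convergence for certain operators arising from measure preserving transformations, and compact operators are studied in the recent papers \cite{bala,stan}. These results do not reach \eqref{question}, because a hyponormal operator which is compact or lies in a finite von Neumann algebra is normal. Strong convergence is also known for some operators whose iterates can be computed, such as hyponormal weighted shifts and certain composition operators \cite{jkk,lob}. As far as we know, \eqref{question} has remained open, also for invertible operators.

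We show that the answer is affirmative for invertible hyponormal operators, and indeed for all log-hyponormal ones (cf. Theorem \ref{main}). Without invertibility it is negative, even for weak convergence and for subnormal operators which are bounded below (cf. Theorem \ref{counter}). On the way we prove that the iterates of an arbitrary invertible operator are asymptotically normal in norm, at an optimal rate that does not depend on the dimension (cf. Theorem \ref{rate}).

Our argument is related to an idea of P. Pietrzycki \cite[Section 3]{pie}. To derive quasinormality from equations $A^{*s}A^s=(A^*A)^s$, he builds a unital positive map from an average of unitary conjugations and reads the equations as equality in the Davis-Choi-Jensen inequality. By a theorem of D. Petz \cite{petz}, equality forces commutation. A quantitative analogue appears here. One step of the iteration is realized by an average of unitary conjugations, and the defect in Jensen's inequality measures the failure of $U$ and $|T|$ to commute, see \eqref{defect}. The defect for the function $t^{-1}$ then absorbs the nonlinear terms of the iteration.

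Several other ingredients have known sources. Completely contractive maps attached to $\Delta$ were studied in \cite{fjkp}, and integral formulas like \eqref{S} belong to the theory of operator means \cite{hk}. Theorem \ref{rate} and Lemma \ref{harnack} imitate the strong maximum principle and the Harnack inequality for the heat equation. The last step in the proof of Theorem \ref{main} is the argument of T. Kato for smooth perturbations \cite{kato}. The counterexample combines the unboundedness of triangular truncation with the usual description of a Gauss-Seidel sweep.

\section{Preliminaries}

All operators below are bounded, and scalars are identified with multiples of the identity. We say that $T_n\to N$ \textit{$*$-strongly} if $T_n\to N$ and $T_n^*\to N^*$ strongly. We rely on three known theorems.

\begin{theorem}[L\"owner-Heinz inequality, cf. \cite{fur}]\label{lh}
If $0\leq A\leq B$ and $0<p\leq1$, then $A^p\leq B^p$.
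\end{theorem}

\begin{theorem}[Davis-Choi-Jensen inequality \cite{dav,choi}]\label{dcj}
Let $\varPhi$ be a unital positive linear map between $C^*$-algebras and let $f$ be operator convex on an open interval $J$. Then $f(\varPhi(A))\leq\varPhi(f(A))$ for every selfadjoint $A$ with spectrum in $J$. In particular, $\varPhi(A^{-1})^{-1}\leq\varPhi(A)$ for positive invertible $A$.
\end{theorem}

\begin{theorem}[cf. \cite{tan}]\label{tan}
If $T$ is log-hyponormal, then $\Delta(T)$ is $\frac12$-hyponormal.
\end{theorem}

On positive operators with spectra in a fixed compact subset of $(0,\infty)$, the logarithm and the real powers are Lipschitz in norm, by the holomorphic functional calculus. We use this without further mention.

Until the end of Section 4 we fix $0<a\leq b$ and an invertible operator $T=U|T|$ with $a\leq|T|\leq b$. The symbols $c,c_0,c_1,\dots$ denote positive constants depending only on $a$ and $b$, and $c$ may change from line to line. For numbers or selfadjoint operators, $X\lesssim Y$ means $X\leq cY$. Put
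\[
P=|T|,\qquad Q=U^*PU,\qquad R=UPU^*=|T^*|,\qquad \alpha(Z)=U^*ZU.
\]
Thus $\alpha(R)=P$ and $\alpha(P)=Q$. A prime marks an object formed from $T'=\Delta(T)$, and a subscript $n$ one formed from $T_n=\Delta^n(T)$. We have
\begin{equation}\label{step}
P'^2=P^{1/2}QP^{1/2},\qquad R'^2=P^{1/2}RP^{1/2}.
\end{equation}
In particular, every $T_n$ is invertible and $a\leq P_n\leq b$.

Define a unital completely positive map by
\begin{equation}\label{S}
\Sc(Z)=2\int_0^\infty P^{1/2}e^{-tP}Ze^{-tP}P^{1/2}\,dt
=\int_{\mathbb R}P^{is}ZP^{-is}\,\frac{ds}{\cosh\pi s}.
\end{equation}
If $P$ has finite spectrum, both integrals multiply the block of $Z$ corresponding to eigenvalues $u,v$ by $2\sqrt{uv}/(u+v)=1/\cosh(\frac12\log\frac uv)$. Their equality in general follows by norm approximation of $P$. In the same way we get $\Sc(PZ+ZP)=2P^{1/2}ZP^{1/2}$. Hence, for every selfadjoint $K$,
\begin{equation}\label{basic}
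2P^{1/2}(K-P)P^{1/2}=\Sc(K^2-P^2)-\Sc\big((K-P)^2\big).
\end{equation}
The map $\varPhi(Z)=\frac12\Sc(Z+\alpha(Z))$ is an average of unitary conjugations. Since $T+\alpha(T)=UP+PU$, formulas \eqref{step} and \eqref{basic} give
\begin{equation}\label{defect}
\varPhi(T)=\Delta(T),\qquad
\varPhi(T^*T)-\varPhi(T)^*\varPhi(T)=\tfrac12\Sc\big((Q-P)^2\big).
\end{equation}
The next lemma serves to estimate such defects from above.

\begin{lemma}\label{sylv}
Let $K$ be positive and invertible.
\begin{itemize}
\item[(i)] If $F=KE+EP$, then $\Sc(E^*E)\leq\Sc(F^*K^{-2}F)$.
\item[(ii)] If $K^2-P^2=\pm F$, where $0\leq F\leq\theta K^2$, then $\Sc((K-P)^2)\leq\theta\,\Sc(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $x\in\hh$ and put $u(t)=Ee^{-tP}P^{1/2}x$. Then
\[
\|K^{-1}Fe^{-tP}P^{1/2}x\|^2=\|u-K^{-1}\dot u\|^2\geq\|u\|^2-\frac{d}{dt}\is{K^{-1}u}{u}.
\]
Integrate over $(0,\infty)$ and discard the term $\is{K^{-1}u(0)}{u(0)}\geq0$.

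(ii) We have $K^2-P^2=K(K-P)+(K-P)P$. Moreover, $0\leq K^{-1}FK^{-1}\leq\theta$ implies $FK^{-2}F\leq\theta F$. Now apply (i).
\end{proof}

We also need a lower bound for the defect in Theorem \ref{dcj}.

\begin{lemma}\label{jensen}
Let $G,H$ be positive invertible operators with $G,H\leq\kappa$, and let $p,q>0$ satisfy $p+q=1$. Then
\[
\Sc(pG^{-1}+qH^{-1})^{-1}\leq\Sc(pG+qH)-\frac{pq}{\kappa}\,\Sc\big((G-H)^2\big).
\]
\end{lemma}

\begin{proof}
The identity
\[
(pG^{-1}+qH^{-1})^{-1}=pG+qH-pq(G-H)(qG+pH)^{-1}(G-H)
\]
reduces by congruence to the case $G=1$, where it is a scalar identity. Apply $\Sc$, and use $(qG+pH)^{-1}\geq\kappa^{-1}$ together with Theorem \ref{dcj}.
\end{proof}

\section{An estimate of self-commutators}

No hyponormality is assumed in this section. Let $\lambda(T)$ be the least $\lambda\geq1$ such that
\[
\lambda^{-2}R^2\leq P^2\leq\lambda^2R^2.
\]
Clearly $\lambda(T)\leq b/a$.

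\begin{lemma}\label{mono}
$\lambda(T')\leq\lambda(T)$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(T)$. Theorem \ref{lh} gives $\lambda^{-1}R\leq P\leq\lambda R$. Applying $\alpha$, we get $\lambda^{-1}P\leq Q\leq\lambda P$. Hence $\lambda^{-2}R\leq Q\leq\lambda^2R$, and the claim follows from \eqref{step}.
\end{proof}

Now fix $\lambda\in(1,b/a]$ with $\lambda(T)\leq\lambda$, and put
\[
\delta=\lambda-1,\qquad \rho=\frac{\lambda+\lambda^{-1}}2=1+\frac{\delta^2}{2\lambda},\qquad
p=\frac{\lambda}{2\rho},\qquad q=\frac{\lambda^{-1}}{2\rho}.
\]
Then $p+q=1$, $pq\gtrsim1$ and $0\leq p-q\lesssim\delta$. Define
\[
\varPsi(Z)=\Sc(pZ+q\alpha(Z)),\qquad Y=\lambda^2R^2-P^2,\qquad W=Y(\delta+Y)^{-1}.
\]
The map $\varPsi$ is unital and positive, and
\begin{equation}\label{Ybound}
0\leq Y\leq(1-\lambda^{-4})\lambda^2R^2\lesssim\delta.
\end{equation}
The corresponding objects for the iterates of $T$ are formed with the same $\lambda$. By Lemma \ref{mono}, they also satisfy \eqref{Ybound}.

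\begin{lemma}\label{super}
The following inequalities hold:
\begin{itemize}
\item[(i)] $\varPsi(W)\leq(1+c\delta^2)W'$,
\item[(ii)] $\varPsi(P^2)\leq\rho^{-1}P'^2+c\delta^2W'$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X=\lambda R-P$, $\hat X=\alpha(X)=\lambda P-Q$ and $\hat Y=\alpha(Y)=\lambda^2P^2-Q^2$. Formula \eqref{basic} with $K=\lambda R$ and with $K=\lambda^{-1}Q$ reads
\begin{equation}\label{halves}
2P^{1/2}XP^{1/2}=\Sc(Y-X^2),\qquad
2P^{1/2}\hat XP^{1/2}=\lambda^{-1}\Sc(\hat Y+\hat X^2).
\end{equation}
For the same choices of $K$, Lemma \ref{sylv}(ii) and \eqref{Ybound} give
\begin{equation}\label{squares}
\Sc(X^2)\leq(1-\lambda^{-4})\Sc(Y)\lesssim\delta\,\varPsi(Y),\qquad
\Sc(\hat X^2)\lesssim\delta\,\Sc(\hat Y)\lesssim\delta\,\varPsi(Y).
\end{equation}
By \eqref{step}, $Y'=P^{1/2}(\lambda X+\hat X)P^{1/2}$. So \eqref{halves} yields
\begin{equation}\label{Yeq}
\rho^{-1}Y'=\varPsi(Y)-\Sc(pX^2-q\hat X^2).
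\end{equation}
Together with the first inequality in \eqref{squares}, this shows that
\begin{equation}\label{lower}
\varPsi(Y)\leq\lambda^4Y'.
\end{equation}

(i) Let $E=X-\hat X$. Since $\lambda RX+XP=Y$ and $\lambda^{-1}Q\hat X+\hat XP=\lambda^{-1}\hat Y$, we have
\[
F:=\lambda^{-1}QE+EP=(Y-\hat Y)+(1-\lambda^{-1})\hat Y+(\lambda^{-1}Q-\lambda R)X.
\]
Here $\|\lambda^{-1}Q-\lambda R\|\lesssim\delta$, because $\lambda^{-2}R\leq Q\leq\lambda^2R$. Consequently
\[
F^*F\lesssim(Y-\hat Y)^2+\delta^2\hat Y^2+\delta^2X^2.
\]
Write $\varGamma=\Sc((Y-\hat Y)^2)$. By Lemma \ref{sylv}(i), \eqref{Ybound} and \eqref{squares},
\begin{equation}\label{E}
\Sc(E^2)\leq c_1\big(\varGamma+\delta^3\varPsi(Y)\big).
\end{equation}
On the other hand, Lemma \ref{jensen} with $G=\delta+Y$ and $H=\delta+\hat Y$ gives
\begin{equation}\label{gain}
\varPsi\big((\delta+Y)^{-1}\big)^{-1}\leq\delta+\varPsi(Y)-\frac{c_0}{\delta}\varGamma.
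\end{equation}
Let $\theta=c_0/c_1$. Then
\[
pX^2-q\hat X^2=(p-q)X^2+q(XE+EX-E^2)\leq\frac\theta\delta E^2+\Big(p-q+\frac\delta\theta\Big)X^2.
\]
Hence, by \eqref{Yeq}, \eqref{E}, \eqref{squares} and \eqref{lower},
\[
\varPsi(Y)\leq Y'+\frac{c_0}{\delta}\varGamma+c\delta^2Y'.
\]
When this is inserted in \eqref{gain}, the terms with $\varGamma$ cancel. With $\tau=1+c\delta^2$ we obtain $\varPsi((\delta+Y)^{-1})\geq(\delta+\tau Y')^{-1}$. Since $W=1-\delta(\delta+Y)^{-1}$, it follows that
\[
\varPsi(W)\leq\tau Y'(\delta+\tau Y')^{-1}\leq\tau W'.
\]

(ii) By the definition of $\varPsi$, and by \eqref{step} and \eqref{halves},
\[
\rho\varPsi(P^2)=\lambda P^2-\frac1{2\lambda}\Sc(\hat Y),\qquad
P'^2=\lambda P^2-\frac1{2\lambda}\Sc(\hat Y+\hat X^2).
\]
The difference equals $\frac1{2\lambda}\Sc(\hat X^2)$. By \eqref{squares}, \eqref{lower} and \eqref{Ybound}, we have $\Sc(\hat X^2)\lesssim\delta Y'\lesssim\delta^2W'$.
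\end{proof}

These two inequalities force $\lambda(T_n)$ to decrease at a definite rate.

\begin{theorem}\label{rate}
For every invertible operator $T$ there is a constant $c$, depending only on $\|T\|$ and $\|T^{-1}\|$, such that
\[
\|\Delta^n(T)^*\Delta^n(T)-\Delta^n(T)\Delta^n(T)^*\|\leq\frac{c}{\sqrt{n+1}},\qquad n\geq0.
\]
\end{theorem}

\begin{proof}
We prove the estimate with $c$ depending on $a$ and $b$; one may take $a=\|T^{-1}\|^{-1}$ and $b=\|T\|$. If $a=b$, then $T$ is normal, so assume $a<b$.

Let $\lambda$ be as above, and let $k$ be the least integer with $\rho^{-k}b^2\leq a^2/2$. Then $1\leq k\lesssim\delta^{-2}$. Take any state $\omega_k$ on the algebra of operators on $\hh$, and define states $\omega_j=\omega_{j+1}\circ\varPsi_j$ for $j=k-1,\dots,0$. Lemma \ref{super}(i) gives
\[
\omega_j(W_j)\leq(1+c\delta^2)^k\omega_k(W_k)\lesssim\omega_k(W_k),\qquad 0\leq j\leq k.
\]
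Now Lemma \ref{super}(ii) gives
\[
a^2\leq\omega_0(P_0^2)\leq\rho^{-k}b^2+c\delta^2\sum_{j=1}^k\omega_j(W_j)\leq\frac{a^2}2+c\,\omega_k(W_k).
\]
As $\omega_k$ was arbitrary, $W_k\gtrsim1$. Thus $Y_k\geq\delta W_k\gtrsim\delta$, and so
\[
P_k^2\leq(\lambda^2-c_2\delta)R_k^2.
\]

The operator $(T^*)^{-1}=UP^{-1}$ has iterates $(T_n^*)^{-1}$ and satisfies $\lambda((T^*)^{-1})=\lambda(T)$. Its modulus lies between $b^{-1}$ and $a^{-1}$, which leads to the same $k$. Applying the above to it, we get $R_k^2\leq(\lambda^2-c_3\delta)P_k^2$. Hence there is $c_4\in(0,1)$ such that, for $0<\delta\leq b/a-1$,
\[
\lambda(T)\leq1+\delta\quad\Longrightarrow\quad\lambda(T_k)\leq1+c_4\delta\ \text{ for some }1\leq k\lesssim\delta^{-2}.
\]

Use this successively for $\delta_j=c_4^j(b/a-1)$, $j\geq0$. We obtain $0=n_0<n_1<\cdots$ with $\lambda(T_{n_j})\leq1+\delta_j$ and $n_{j+1}\lesssim\delta_0^{-2}+\dots+\delta_j^{-2}\lesssim\delta_j^{-2}$. If $n_j\leq n<n_{j+1}$, then $\lambda(T_n)-1\leq\delta_j\lesssim(n+1)^{-1/2}$ by Lemma \ref{mono}. Finally, $\|P_n^2-R_n^2\|\leq(\lambda(T_n)^2-1)b^2$.
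\end{proof}

\begin{ex}\label{shift}
Let $a<b$ and let $T$ be the bilateral weighted shift with weights $w_j=a$ for $j<0$ and $w_j=b$ for $j\geq0$. It is invertible and hyponormal. The logarithms of the weights of $T_n$ are $2^{-n}\sum_k\binom nk\log w_{j+k}$. The largest difference between consecutive ones is $2^{-n}\binom{n}{\lfloor n/2\rfloor}\log(b/a)$, so the order $n^{-1/2}$ in Theorem \ref{rate} is optimal. Each weight of $T_n$ tends to $b$, while their infimum stays equal to $a$. Hence $T_n$ converges strongly but not in norm.
\end{ex}

\section{Convergence of the iterates}

In the three lemmas of this section $T$ is invertible and hyponormal. Put
\[
C=P^2-R^2,\qquad H=P'^2-P^2,\qquad M=\Sc(C+\alpha(C)).
\]
By \eqref{step}, for any invertible operator,
\begin{equation}\label{semi}
R\leq P\ \Longrightarrow\ R\leq P\leq Q\ \Longrightarrow\ R'^2\leq P^2\leq P'^2.
\end{equation}
This is Aluthge's argument \cite{alu}. With Theorem \ref{lh} it shows that $C_n\geq0$ and $H_n\geq0$ for all $n$. The series $\sum_nH_n$ telescopes, and our aim is to dominate the increments of $T_n$ by its terms.

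\begin{lemma}\label{linear}
Let $\varepsilon=\|C\|/a^2$. Then
\[
(1-\varepsilon)\Sc(\alpha(C))\leq2H\leq\Sc(\alpha(C)),\qquad
(1-\varepsilon)\varPhi(C)\leq C'\leq(1+\varepsilon)\varPhi(C).
\]
\end{lemma}

\begin{proof}
By \eqref{step} and \eqref{basic},
\[
2H=\Sc(\alpha(C))-\Sc\big((Q-P)^2\big),\qquad
2(P^2-R'^2)=\Sc(C)+\Sc\big((R-P)^2\big).
\]
The left-hand sides add up to $2C'$. By Lemma \ref{sylv}(ii), $\Sc((Q-P)^2)\leq\varepsilon\Sc(\alpha(C))$ and $\Sc((R-P)^2)\leq\varepsilon\Sc(C)$.
\end{proof}

Thus $H$ controls one of the two summands of $M$. After many steps it controls the other one too, up to a summable error.

\begin{lemma}\label{harnack}
$M_n\lesssim H_n+(n+1)^{-11/10}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Since $M_n\lesssim1$, we may assume that $n$ is large in terms of $a$ and $b$. Let $k=\lfloor n^{1/10}\rfloor$ and $l=n-k$. By Theorem \ref{rate}, $\|C_j\|\lesssim n^{-1/2}$ for $l\leq j\leq n$. As $kn^{-1/2}\to0$, Lemma \ref{linear} gives
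\begin{equation}\label{Z}
\tfrac12Z\leq C_n\leq2Z,\qquad\text{where }Z=\varPhi_{n-1}\circ\dots\circ\varPhi_l(C_l).
\end{equation}

Let $\xi_l,\dots,\xi_{n-1},s_l,\dots,s_n$ be independent random variables, each $\xi_j$ uniform on $\{0,1\}$ and each $s_j$ with density $1/\cosh\pi s$. By \eqref{S}, for $\nu\in\{0,1\}$ we have $\Sc_n(\alpha_n^\nu(Z))=\Ex\,G_\nu^*C_lG_\nu$, where
\[
G_\nu=U_l^{\xi_l}P_l^{-is_l}\cdots U_{n-1}^{\xi_{n-1}}P_{n-1}^{-is_{n-1}}U_n^\nu P_n^{-is_n}.
\]
Put $J=\sum\xi_j$ and $\sigma=\sum s_j$. We compare $G_\nu$ with $U_l^{J+\nu}P_l^{-i\sigma}$.

For $l\leq j\leq n$, both $H_j$ and $T_{j+1}-T_j=(P_j^{1/2}-R_j^{1/2})U_jP_j^{1/2}$ have norm $\lesssim\|C_j\|$. Recall that $U_j=T_jP_j^{-1}$ and that $\|e^{isA}-e^{isB}\|\leq|s|\|A-B\|$ for selfadjoint $A,B$. It follows that
\begin{gather*}
\|U_j-U_l\|\lesssim kn^{-1/2},\qquad \|P_j^{is}-P_l^{is}\|\lesssim|s|kn^{-1/2},\\
\|P_l^{is}U_l-U_lP_l^{is}\|=\|Q_l^{is}-P_l^{is}\|\lesssim|s|n^{-1/2}.
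\end{gather*}
In $G_\nu$, replace every $U_j,P_j$ by $U_l,P_l$, and then move the powers of $P_l$ to the right. All factors are unitary, so
\[
\|G_\nu-U_l^{J+\nu}P_l^{-i\sigma}\|\lesssim kn^{-1/2}\sum_{j=l}^n(1+|s_j|).
\]
The random variable on the right has $L^2$-norm $\lesssim k^2n^{-1/2}$.

Fix a unit vector $x$ and let $f(m)=\Ex\|C_l^{1/2}U_l^mP_l^{-i\sigma}x\|^2$, so that $0\leq f\leq b^2$. Since $J$ and $\sigma$ are independent and $\|C_l^{1/2}\|\lesssim n^{-1/4}$, Minkowski's inequality yields
\begin{equation}\label{mink}
\Big|\is{\Sc_n(\alpha_n^\nu(Z))x}{x}^{1/2}-\big(\Ex f(J+\nu)\big)^{1/2}\Big|\lesssim k^2n^{-3/4}\leq n^{-11/20}.
\end{equation}
The variable $J$ is binomial. If $m>k/4$ is an integer, then $\binom km\leq3\binom k{m-1}$. By Hoeffding's inequality, the probability that $J\leq k/4$ is at most $e^{-k/8}$. Therefore
\[
\Ex f(J)\leq3\,\Ex f(J+1)+b^2e^{-k/8}.
\]
Combining this with \eqref{mink} for $\nu=0,1$ and with \eqref{Z}, we arrive at
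\[
\Sc_n(C_n)\lesssim\Sc_n(\alpha_n(C_n))+n^{-11/10}.
\]
For large $n$, Lemma \ref{linear} gives $\Sc_n(\alpha_n(C_n))\leq4H_n$, and the assertion follows.
\end{proof}

It remains to bound a single step of the iteration in terms of $M$.

\begin{lemma}\label{increment}
Let $L=M+P^{-2}MP^{-2}$. Then
\[
|\is{(T'-T)x}{y}|\lesssim\is{Lx}{x}^{1/2}\is{Ly}{y}^{1/2},\qquad x,y\in\hh.
\]
\end{lemma}

\begin{proof}
For distinct $u,v>0$ and $r=\log(u/v)$ we have
\[
\frac{\sqrt{uv}-v}{u^2-v^2}=\frac{u^{-3/4}v^{-1/4}}{4\cosh(r/2)\cosh(r/4)}
=\int_{\mathbb R}u^{-3/4+is}v^{-1/4-is}\gamma(s)\,ds,
\]
where
\[
\gamma(s)=\frac12\int_{\mathbb R}\frac{dt}{\cosh\pi(s-t)\,\cosh2\pi t}.
\]
The elementary inequality
\begin{equation}\label{cosh}
\cosh\pi s\leq e^{\pi|t|}\cosh\pi(s-t)
\end{equation}
shows that $\gamma(s)\lesssim1/\cosh\pi s$. Arguing as for \eqref{S}, we get for every operator $Z$
\[
P^{1/2}ZP^{1/2}-ZP=\int_{\mathbb R}P^{-3/4+is}(P^2Z-ZP^2)P^{-1/4-is}\gamma(s)\,ds.
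\]
Take $Z=U$ and note that $P^2U-UP^2=CU$. By the Cauchy-Schwarz inequality and \eqref{S},
\begin{align*}
|\is{(T'-T)x}{y}|&\lesssim\int_{\mathbb R}\|C^{1/2}UP^{-1/4-is}x\|\,\|C^{1/2}P^{-3/4-is}y\|\,\frac{ds}{\cosh\pi s}\\
&\leq\|M^{1/2}P^{-1/4}x\|\,\|M^{1/2}P^{-3/4}y\|.
\end{align*}

By \eqref{S} and \eqref{cosh}, $P^{it}MP^{-it}\leq e^{\pi|t|}M$ for real $t$. Hence the entire function $z\mapsto e^{z^2}M^{1/2}P^{-z}x$ has norm $\lesssim\is{Lx}{x}^{1/2}$ on the lines $\re z=0$ and $\re z=2$. It vanishes at infinity between them, so by the maximum principle the same bound holds at $z=1/4$. The factor with $y$ is treated in the same way at $z=3/4$.
\end{proof}

We can now answer \eqref{question} for invertible operators.

\begin{theorem}\label{main}
Let $T$ be log-hyponormal, for instance invertible and $p$-hyponormal for some $p>0$. Then $\Delta^n(T)$ converges $*$-strongly to an invertible normal operator. Moreover,
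\[
\sum_{n=0}^\infty\big|\is{(\Delta^{n+1}(T)-\Delta^n(T))x}{y}\big|\leq c\|x\|\|y\|,\qquad x,y\in\hh,
\]
where $c$ depends only on $\|T\|$ and $\|T^{-1}\|$.
\end{theorem}

\begin{proof}
By Theorem \ref{tan} and \eqref{semi}, $\Delta^2(T)$ is hyponormal. So we may assume that $T$ is hyponormal.

The operator $K=P^{-1}HP^{-1}$ satisfies $0\leq K\leq b^2/a^2$. Therefore
\[
P^{-2}HP^{-2}=P^{-1}KP^{-1}\lesssim P^{-1}\big(1-(1+K)^{-1}\big)P^{-1}=P^{-2}-P'^{-2}.
\]
By Lemma \ref{harnack},
\[
L_n\lesssim(P_{n+1}^2-P_n^2)+(P_n^{-2}-P_{n+1}^{-2})+(n+1)^{-11/10}.
\]
Summing, we get $\sum_n\is{L_nx}{x}\lesssim\|x\|^2$ for all $x$. Lemma \ref{increment} and the Cauchy-Schwarz inequality now give the asserted estimate. They also give, for $m>n$,
\[
\|(T_m-T_n)x\|+\|(T_m-T_n)^*x\|\lesssim\Big(\sum_{j\geq n}\is{L_jx}{x}\Big)^{1/2}.
\]
Thus $T_n$ converges $*$-strongly to an operator $N$. Then $N^*N-NN^*$ is the strong limit of $C_n$, which is $0$ by Theorem \ref{rate}. Finally, $N^*N\geq a^2$, so the normal operator $N$ is invertible.
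\end{proof}

By Example \ref{shift}, norm convergence cannot be claimed here.

\section{A subnormal counterexample}

We now show that invertibility cannot be weakened to left invertibility. The notation of the previous sections is no longer in force.

Let $\ee$ and $\kk$ be Hilbert spaces and let $D$ be an operator on $\kk$ with $\frac12\leq D\leq1$. For an operator $B\colon\ee\to\kk$ which is bounded below, define $T_B$ on $\ee\oplus\kk\oplus\kk\oplus\cdots$ by
\[
T_B(x,y_1,y_2,\dots)=(0,Bx,Dy_1,Dy_2,\dots).
\]
The modulus $|T_B|=|B|\oplus D\oplus D\oplus\cdots$ is invertible. Hence $T_B$ is left invertible and
\begin{equation}\label{model}
\Delta(T_B)=|T_B|^{1/2}T_B|T_B|^{-1/2}=T_{B'},\qquad B'=D^{1/2}B|B|^{-1/2}.
\end{equation}
If $\|B\|\leq\frac12$, then $T_B$ is subnormal. Indeed, $G=D^{-1}B$ is a contraction, and
\[
(x,y_1,y_2,\dots)\longmapsto(\dots,0,0,Gx,y_1,y_2,\dots)\oplus(1-G^*G)^{1/2}x
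\]
is an isometry into $(\ell^2(\mathbb Z)\otimes\kk)\oplus\ee$. It intertwines $T_B$ with the normal operator $(\varSigma\otimes D)\oplus0$, where $\varSigma$ is the bilateral shift.

Strong convergence already fails for a weighted shift on a directed tree with one branching vertex.

\begin{ex}
Let $\ee=\mathbb C$ and $\kk=\ell^2$, and let $D$ be diagonal with strictly increasing entries. Let $B$ be a vector of norm $\frac12$ with no zero coordinate. By \eqref{model}, $\Delta^n(T_B)=T_{B_n}$, where $B_n$ is a positive multiple of $D^{n/2}B$ and $\frac12\leq\|B_n\|\leq1$. The ratio of each coordinate of $B_n$ to the next one tends to $0$. So $B_n\to0$ weakly, and $\Delta^n(T_B)$ has no strong limit.
\end{ex}

To destroy weak convergence we need products of positive contractions which are almost unitary and yet far from the identity.

\begin{lemma}\label{product}
For every $\varepsilon>0$ there are $d\geq1$ and positive invertible contractions $A_1,\dots,A_d$ on $\mathbb C^d$ such that $S=A_d\cdots A_1$ satisfies $\|S^{-1}\|\leq1+\varepsilon$ and $\|S-1\|\geq1$.
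\end{lemma}

\begin{proof}
For $d\geq2$ and $t>0$, let $Z$ be the $d\times d$ matrix with entries $Z_{jk}=it/(j-k)$ for $j>k$ and $0$ otherwise. Hilbert's inequality says that the matrix with off-diagonal entries $1/(j-k)$ and zero diagonal has norm at most $\pi$. Thus $\|\re Z\|\leq\pi t/2$. The matrix $\im Z$ has off-diagonal entries $t/(2|j-k|)$. Testing it on a constant vector shows that its largest eigenvalue is at least $t(\log d-1)$.

Choose $t$ so that this eigenvalue equals $\pi$. Then $-1$ is an eigenvalue of the unitary matrix $e^{i\im Z}$. As $d\to\infty$, we have $t\to0$ and hence $\|e^Z-e^{i\im Z}\|\to0$. Fix $r\in(0,1)$ with $r^{-1}<1+\varepsilon$ and put $\varTheta=re^Z$. The norms of $\varTheta$, $\varTheta^{-1}$ and $(1+\varTheta)^{-1}$ tend to $r$, $r^{-1}$ and $(1-r)^{-1}$. So for large $d$,
\begin{equation}\label{theta}
\|\varTheta\|<1,\qquad\|\varTheta^{-1}\|\leq1+\varepsilon,\qquad(1-\|\varTheta\|^2)\,\|(1+\varTheta)^{-1}\|\geq1.
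\end{equation}

Put
\[
E=(1-\varTheta\varTheta^*)^{1/2},\qquad V=\sqrt2\,E(1+\varTheta^*)^{-1},\qquad L=2(1+\varTheta)^{-1}-1.
\]
Then $V^*V=L+L^*$, and $L$ is lower triangular with all diagonal entries equal to $\beta=(1-r)/(1+r)$. Hence the columns $v_k$ of $V$ satisfy $\|v_k\|^2=2\beta$ and $\is{v_j}{v_k}=L_{kj}$ for $j<k$. Define
\[
A_kx=x-(1+\beta)^{-1}\is{x}{v_k}v_k.
\]
This matrix is selfadjoint with eigenvalues $1$ and $r$.

Given $x_0$, write $x_k=A_kx_{k-1}=x_{k-1}-\varphi_kv_k$. Then
\[
(1+\beta)\varphi_k=\is{x_0}{v_k}-\sum_{j<k}L_{kj}\varphi_j,\qquad
\|x_{k-1}\|^2-\|x_k\|^2=2|\varphi_k|^2.
\]
The first relation means that $(1+L)\varphi=V^*x_0$, that is, $\varphi=Ex_0/\sqrt2$. Since $Sx_0=x_0-V\varphi$, we obtain
\[
S=1-E(1+\varTheta^*)^{-1}E.
\]
Summing the second relation, we obtain $S^*S=1-E^2=\varTheta\varTheta^*$. Both assertions now follow from \eqref{theta}, because $\|E^{-1}\|^{-2}=1-\|\varTheta\|^2$.
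\end{proof}

The recursion \eqref{model} will be reduced to
\begin{equation}\label{rec}
g_0=\tfrac12,\qquad g_{n+1}=g_n(g_n^*m_ng_n)^{-1/4},
\end{equation}
which is stable under summable changes of the data.

\begin{lemma}\label{stable}
Let $m_n$ and $\tilde m_n$, $n\geq0$, be positive operators with spectra in $[\frac18,4]$, and let $g_n$ and $\tilde g_n$ be the corresponding solutions of \eqref{rec}. Then
\[
\sup_n\|g_n-\tilde g_n\|\leq\kappa\sum_n\|m_n-\tilde m_n\|,
\]
where $\kappa$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $g_n=\gamma_n^{-1/2}w_n$, where $\gamma_n=(g_ng_n^*)^{-1}$ and $w_n$ is unitary. Then $\gamma_0=4$, $w_0=1$, and \eqref{rec} becomes
\[
\gamma_{n+1}=\gamma_n\mathbin{\#}m_n,\qquad w_{n+1}=\varOmega(\gamma_n,m_n)w_n.
\]
Here $\gamma\mathbin{\#}m=\gamma^{1/2}(\gamma^{-1/2}m\gamma^{-1/2})^{1/2}\gamma^{1/2}$ is the geometric mean, and
\[
\varOmega(\gamma,m)=(\gamma\mathbin{\#}m)^{1/2}\gamma^{-1/2}(\gamma^{-1/2}m\gamma^{-1/2})^{-1/4}
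\]
is unitary. The geometric mean is increasing and homogeneous of degree $\frac12$ in each variable \cite{ka}. So $\frac18\leq\gamma_n\leq4$, and the Thompson distance $\varrho(A,B)=\inf\{t\geq0: e^{-t}A\leq B\leq e^tA\}$ satisfies
\[
\varrho(\gamma_{n+1},\tilde\gamma_{n+1})\leq\tfrac12\varrho(\gamma_n,\tilde\gamma_n)+\tfrac12\varrho(m_n,\tilde m_n).
\]
Consequently $\sum_n\varrho(\gamma_n,\tilde\gamma_n)\leq\sum_n\varrho(m_n,\tilde m_n)$. Since $\varOmega$ is unitary, we also have
\[
\|w_n-\tilde w_n\|\leq\sum_{j<n}\|\varOmega(\gamma_j,m_j)-\varOmega(\tilde\gamma_j,\tilde m_j)\|.
\]
On positive operators with spectra in $[\frac18,4]$, the distance $\varrho$ is comparable to the norm distance, and the maps $\varOmega$ and $\gamma\mapsto\gamma^{-1/2}$ are Lipschitz. This proves the lemma.
\end{proof}

\begin{theorem}\label{counter}
There is a left invertible subnormal operator $T$ on a separable Hilbert space such that $\Delta^n(T)$ does not converge in the weak operator topology.
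\end{theorem}

\begin{proof}
Let $\ee=\ell^2$ and fix a unit vector $e\in\ee$.

\textsc{Step} 1. We construct a divergent product of positive contractions. For $j\geq1$, let $F_j$ be the product given by Lemma \ref{product} for $\varepsilon_j=2^{-j}/20$, and let $u_j$ be its unitary polar factor. Then $\|F_j-u_j\|\leq\varepsilon_j$ and $\|F_j^{-1}-u_j^*\|\leq\varepsilon_j$. Hence $u_j^*$ has an eigenvalue $\zeta_j$ with $|\zeta_j-1|\geq1-\varepsilon_j$. Embed the underlying space in $\ee$ so that $e$ is a corresponding eigenvector, and extend all the factors of $F_j$ by the identity. Then $\|F_j^{-1}e-\zeta_je\|\leq\varepsilon_j$.

List the factors of $F_1,F_2,\dots$ in the order in which they act as $A_1,A_2,\dots$. Put $S_0=1$, $S_k=A_k\cdots A_1$ and $h_k=S_k^*S_k$, and let $k_j$ be the total number of factors in $F_j\cdots F_1$. The operators $h_k$ decrease, and $\|S_{k_j}^{-1}\|\leq\prod_i(1+\varepsilon_i)\leq2$. So $h_k$ converges strongly to some $h_\infty\geq\frac14$. By induction,
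\[
\|S_{k_j}^{-1}e-\zeta_1\cdots\zeta_je\|\leq2(\varepsilon_1+\dots+\varepsilon_j)\leq\tfrac1{10}.
\]
It follows that
\begin{equation}\label{jump}
\big|\is{S_{k_{j+1}}^{-1}e}{e}-\is{S_{k_j}^{-1}e}{e}\big|\geq\tfrac12,\qquad j\geq1.
\end{equation}

\textsc{Step} 2. Fix $\eta\in(0,\frac18)$ with $3\kappa\eta\leq\frac18$. We choose inductively numbers $p_k\in[\frac12,1)$, integers $0=n_0<n_1<\cdots$ and operators $\tilde m_n$ so that the corresponding solution of \eqref{rec} satisfies
\begin{equation}\label{hit}
\tilde g_{n_k}=S_k^{-1},\qquad k\geq1.
\end{equation}
Suppose that $n_{k-1}$ and the $\tilde m_n$ with $n<n_{k-1}$ have been chosen. Take $p_k$ so close to $1$ that
\begin{equation}\label{early}
\sum_{n<n_{k-1}}(1-p_k^n)\leq2^{-k}\eta.
\end{equation}
For $n\geq n_{k-1}$, put provisionally $\mu_n=A_k^2+p_k^n(1-A_k^2)$ and
\begin{equation}\label{ideal}
\tilde m_n=S_{k-1}^*\mu_nS_{k-1}=h_k+p_k^n(h_{k-1}-h_k).
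\end{equation}
The operator $X_n=S_{k-1}\tilde g_n$ is a positive scalar for $n=n_{k-1}$. By \eqref{rec} and induction, it is a positive function of $A_k$ for all $n\geq n_{k-1}$, and
\[
\log X_{n+1}=\tfrac12\log X_n-\tfrac14\log\mu_n.
\]
Since $\mu_n\to A_k^2$ in norm, $X_n\to A_k^{-1}$ in norm. Take $n_k>n_{k-1}$ so large that
\begin{equation}\label{late}
\sum_{n\geq n_k}p_k^n\leq2^{-k}\eta,\qquad\|X_{n_k-1}^2A_k^4-\mu_{n_k-1}\|\leq2^{-k}\eta.
\end{equation}
Keep \eqref{ideal} for $n_{k-1}\leq n<n_k-1$, and for $n=n_k-1$ set $\tilde m_n=S_{k-1}^*X_n^2A_k^4S_{k-1}$. Then $X_{n_k}=A_k^{-1}$, which is \eqref{hit}. All the $\tilde m_n$ have spectra in $[\frac18,4]$.

\textsc{Step} 3. Let $\kk=\ee\oplus\ee\oplus\cdots$ and $D=1\oplus p_1\oplus p_2\oplus\cdots$. Define an isometry $V\colon\ee\to\kk$ by
\[
Vx=\big(h_\infty^{1/2}x,\ (h_0-h_1)^{1/2}x,\ (h_1-h_2)^{1/2}x,\ \dots\big).
\]
The operator $T=T_{V/2}$ is subnormal and left invertible. By \eqref{model} and induction, $\Delta^n(T)=T_{B_n}$ with $B_n=D^{n/2}Vg_n$, where $g_n$ solves \eqref{rec} for
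\[
m_n=V^*D^nV=h_\infty+\sum_{j\geq1}p_j^n(h_{j-1}-h_j).
\]
Note that $\frac14\leq m_n\leq1$. If $n_{k-1}\leq n<n_k$, then the distance from $m_n$ to the right-hand side of \eqref{ideal} is at most
\[
\sum_{j<k}p_j^n+\sum_{j>k}(1-p_j^n).
\]
Summing over $n$ and using \eqref{early} and \eqref{late}, we get $\sum_n\|m_n-\tilde m_n\|\leq3\eta$. By Lemma \ref{stable} and \eqref{hit}, $\|g_{n_k}-S_k^{-1}\|\leq\frac18$ for all $k\geq1$. In view of \eqref{jump}, the sequence
\[
\is{g_ne}{e}=\big\langle B_ne,\ (h_\infty^{-1/2}e,0,0,\dots)\big\rangle
\]
diverges. It is a fixed matrix coefficient of $\Delta^n(T)$, so the iterates have no weak limit.
\end{proof}

\end{document}
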